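\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\bpf}{\noindent{\sc Proof} : }
\newcommand{\epf}{\hfill$\diamondsuit$\vspace{.4cm}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The generator of the process indexed by the ancestral mass,\\ for a measurable interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
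\begin{document}
\maketitle

\begin{abstract}
Feller diffusions with a nonlinear drift $f$, coupled over their initial values $x$ by a single white noise, form a path--valued Markov process indexed by $x$. Pardoux and Wakolbinger showed that its jump kernel has a Girsanov density with respect to Feller's excursion measure, provided that $f$ is one--sided Lipschitz and $\frac12$--H\"older and the population dies out. We identify the jump kernel for every locally bounded Borel drift which does not cause explosion, and prove that it determines the law of the process. We then compute its Lebesgue decomposition with respect to the excursion measure. Whenever extinction is possible, this gives a necessary and sufficient condition on $f$ for the formula of Pardoux and Wakolbinger. For some bounded continuous drifts the kernel is purely singular.
\end{abstract}
{\small {\bf Subject classification:} 60J25, 60J80, 60H10, 60G30.}\\
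{\small {\bf Keywords and phrases:} Feller diffusion with interaction, point process of excursions, martingale problem, absolute continuity and singularity.}

\section{Introduction}
Let $W$ be a white noise on $\R_+^2$, and let $Z^x$ solve
\begin{equation}\label{eq:Z}
Z^x_t=x+\int_0^tf(Z^x_s)\,ds+2\int_0^t\int_0^{Z^x_s}W(ds,d\xi),\qquad t\ge0,\ x\ge0.
\end{equation}
One thinks of $Z^x_t$ as the size at time $t$ of a population with ancestral mass $x$, in which $f$ describes competition or cooperation. The use of one noise for all $x$ goes back to Dawson and Li \cite{DL}. It makes $x\mapsto Z^x$ an increasing path--valued Markov process, whose jumps are the progenies of single ancestors. We write
$$F(a,b)=f(a+b)-f(a),\qquad S'(a)=\exp\Big(-\frac12\int_1^a\frac{f(r)}{r}\,dr\Big),$$
so that $S$ is a scale function of $Z^x$.

For $f=0$ the jumps form a Poisson process with intensity $d\xi\,Q(du)$, where $Q$ is the excursion measure of Feller's critical diffusion, see Pitman and Yor \cite{PY}. The nonlinear case was treated by Pardoux and Wakolbinger \cite{PW}. They assume that $f(0)=0$ and
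\begin{align}
&F(a,b)\le\theta b\quad\text{for some $\theta\ge0$ and all }a,b\ge0,\label{lip}\\
&f\text{ is $\tfrac12$--H\"older continuous on bounded sets},\label{hol}\\
&S(\infty)=\infty.\label{ext}
\end{align}
Their main result (Theorem 2 in \cite{PW} and the statements which follow it) is that the point process of jumps has the compensator
\begin{equation}\label{PWf}
L(Z^\xi,u)\,Q(du)\,d\xi,\qquad
L(z,u)=\exp\Big(\frac14\int_0^{\zeta}\frac{F(z_s,u_s)}{u_s}\,du_s-\frac18\int_0^\zeta\frac{F(z_s,u_s)^2}{u_s}\,ds\Big),
\end{equation}
where $\zeta$ is the lifetime of $u$. Accordingly $Z^x=\int_0^x\int uL(Z^\xi,u)Q(du)d\xi+M^x$ with a martingale $M$.

Related work deals with

(i) Ray--Knight representations of \eqref{eq:Z} and of its analogues with jumps (\cite{LPW}, \cite{BP}, \cite{BFF}, \cite{LiPW}),

(ii) path--valued processes with the branching property (\cite{DL}, \cite{Li}),

(iii) flows driven by a white noise and their duals (\cite{AHS}, \cite{Yu}).

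\noindent As far as we know, \cite{PW} is still the most general result on the jump kernel of \eqref{eq:Z}.

In this paper we drop \eqref{lip}, \eqref{hol} and \eqref{ext} altogether. Our standing assumption is that
\begin{equation}\label{H}
\begin{split}
&f\text{ is Borel and bounded on bounded sets, }f(0)=0,\\
&\text{and solutions of \eqref{eq:Z} do not explode.}
\end{split}
\end{equation}
Solutions are absorbed at $0$. Each of \eqref{lip} and \eqref{ext} rules out explosion. We call $0$ {\em accessible} if it is hit with positive probability. This is the case if $f$ is continuous at $0$, or if \eqref{lip} holds.

Under \eqref{H} alone we show that the compensator is $Q^{Z^\xi}(du)d\xi$, for a kernel $Q^z$ given by the explicit formula \eqref{kernel} (Theorem \ref{th:comp}). We also show that this kernel characterizes the law of $Z$ (Theorem \ref{th:uniq}), a question which is not addressed in \cite{PW}.

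The relation between $Q^z$ and $Q$ depends on the following notion. We call $x>0$ {\em regular} if for some, and then for every, $r\in(0,x)$,
\begin{equation}\label{reg}
\int_{x-r}^{x+r}\int_0^r\frac{\big(f(b+h)-f(b)\big)^2}{\big(h+(b-x)^2\big)^{3/2}}\,dh\,db<\infty,
\end{equation}
and we call $0$ regular if
\begin{equation}\label{reg0}
\int_0^1\frac{f(a)^2}{a}\,da<\infty.
\end{equation}
Let $\RR\subset\R_+$ be the Borel set of regular points. The integral in \eqref{reg} is a parabolic relative of the Littlewood--Paley function $g^*_\lambda$, see \cite{St}. Theorem \ref{th:leb} says that $Q^z$ has the density $L(z,\cdot)$ on those excursions which are born and die while $z$ is in $\RR$, and is singular to $Q$ on all others. Theorem \ref{th:iff} deduces that, if $0$ is accessible,
\begin{center}
{\em \eqref{PWf} is the compensator if and only if \eqref{ext} and \eqref{reg0} hold\\ and almost every $x>0$ is regular.}
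\end{center}
In particular, under \eqref{lip} and \eqref{ext} the H\"older condition can be replaced by \eqref{reg0}, and by nothing weaker. Without \eqref{lip}, a modulus of continuity $(\log1/h)^{-\gamma}$ is sufficient if $\gamma>1/2$, while for $\gamma=1/2$ the kernel may be purely singular.

Section \ref{sec:basic} constructs the process and shows that it moves by jumps only. Section \ref{sec:imm} obtains $Q^z$ from a second solution of \eqref{eq:Z}, with drift $f+4$. Section \ref{sec:gen} identifies the generator and proves uniqueness. Section \ref{sec:crit} compares $Q^z$ with $Q$.

\section{Basic results}\label{sec:basic}
Let $E$ be the set of continuous $u:\R_+\to\R_+$ which vanish after $\zeta(u)=\inf\{t>0:u_t=0\}$, with the topology of locally uniform convergence. We put $(\vartheta_su)_t=u_{s+t}$. We write $P[\Phi]$ for the integral of $\Phi$ against a measure $P$, and BESQ$^d$ for the squared Bessel process of dimension $d$. The constants $c,C\in(0,\infty)$ may change from line to line.

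We call a drift {\em tame} if it is bounded and vanishes outside some interval $[1/K,K]$. In that case we take $S(0)=0$. Then $S'$ is Lipschitz, bounded above and below by positive constants, and constant on $[K,\infty)$, with bounds depending only on $K$ and $\sup|f|$. By {\em localization} we mean replacing $f$ by the tame drift $f\one_{[1/K,K]}$. It\^o's formula applies to functions with a locally Lipschitz derivative, such as $S$. Removing the drift by means of $S$ is Zvonkin's device \cite{Zv}.

\begin{lemma}\label{le:exist}
Equation \eqref{eq:Z} has a pathwise unique strong solution. Two solutions stay together once they have met.
\end{lemma}
\bpf
Let $f$ be tame. The equation is equivalent to $dY=\int\sigma(Y,\xi)W(dt,d\xi)$ for $Y=S(Z^x)$, where $\sigma(S(a),\xi)=2S'(a)\one_{\{\xi<a\}}$. We have $\sigma(0,\cdot)=0$ and, for $a\le b$,
$$\int|\sigma(S(b),\xi)-\sigma(S(a),\xi)|^2d\xi=4a(S'(b)-S'(a))^2+4(b-a)S'(b)^2\le C(S(b)-S(a)).$$
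By Theorems 2.1 and 2.5 of \cite{DL}, these two properties give a pathwise unique nonnegative strong solution. For any locally bounded drift, localization then gives a unique solution up to the exit time from $(0,\infty)$. Under \eqref{H} the exit can only be at $0$. The last assertion is uniqueness from the meeting time on.
\epf

Let $\mu_x$ be the law of $Z^x$. The pair $(Z,V)=(Z^x,Z^{x+y}-Z^x)$ solves, with $\alpha=0$, the system
\begin{equation}\label{sys}
dZ=f(Z)\,dt+2\sqrt Z\,dB,\qquad dV=\big(\alpha+F(Z,V)\big)dt+2\sqrt V\,dB',
\end{equation}
where $B,B'$ are independent Brownian motions. For each constant $\alpha$, nonnegative solutions of \eqref{sys} are pathwise unique as long as $Z+V\in(0,\infty)$, with $Z$ absorbed at $0$. Indeed, let $S_\alpha$ be a scale function for the drift $f+\alpha$, and let $V,\bar V$ be two solutions with the same $Z$. Then $M=S_\alpha(Z+V)-S_\alpha(Z+\bar V)$ is a local martingale which locally satisfies $d\langle M\rangle\le C|M|dt$, so that $M=0$ by the argument of Yamada and Watanabe (\cite{RY}, Section IX.3). The same reasoning applies to $Z$.

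We denote by $P_{x,y}$ the law of $(Z^x,Z^{x+y}-Z^x)$ on $E\times E$. By uniqueness, these laws form a strong Markov family. The coordinate process is $X=(z,u)$, its filtration is $(\F_t)$, and
$$\zeta=\zeta(u),\qquad \tau_K=\inf\{t:z_t\le1/K\text{ or }z_t+u_t\ge K\}.$$

\begin{lemma}\label{le:surv}
If $2/K\le x\le x+y\le K/2$ and $0<s\le1$, then
$$P_{x,y}(\zeta\wedge\tau_K>s)\le Cy/s,\qquad P_{x,y}(\tau_K\le\zeta\wedge s)\le Cys,$$
where $C$ depends only on $K$ and $\sup_{[0,K]}|f|$. In particular $P_{x,y}(u_s>0)\le Cy/s$.
\end{lemma}
\bpf
We may assume that $f$ is tame. Then $D=S(z+u)-S(z)$ is a nonnegative local martingale with $d\langle D\rangle\ge4uS'(z+u)^2dt\ge2cD\,dt$. Hence $\exp\big(-D_t/(\eps+c(s-t))\big)$, $t\le s$, is a submartingale. Letting $\eps\to0$ gives $P_{x,y}(D_s>0)\le D_0/(cs)$, which proves the first bound.

For $\sigma=\zeta\wedge\tau_K\wedge s$ we deduce $P_{x,y}[\sigma^2]\le\int_0^s2t\,(Cy/t)\,dt\le Cys$. On $\{\tau_K\le\zeta\wedge s\}$, one of $z$ and $z+u$ has moved by at least $1/K$ at time $\sigma$. By the Burkholder--Davis--Gundy inequality, the fourth moments of these displacements are at most $CP_{x,y}[\sigma^2]$.
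\epf

\begin{proposition}\label{pr:version}
There is a version of $(Z^x)_{x>0}$ which is nondecreasing and c\`adl\`ag in $E$, without fixed jumps. For $s>0$ and $0<a<b$, the map $x\mapsto\vartheta_sZ^x$ is a step function on $[a,b]$, with an integrable number of jumps. The process is Markov with respect to $\G^x=\sigma(Z^\xi,\xi\le x)$.
\end{proposition}
\bpf
Let $a,b$ be dyadic. Consider the number of dyadic intervals of length $2^{-n}$ in $[a,b]$ at whose endpoints $x\mapsto Z^x_s$ takes different values. It increases with $n$, and its mean is bounded by Lemma \ref{le:surv}. By Lemma \ref{le:exist}, $\vartheta_sZ^q$ therefore takes an integrable number of values as $q$ runs through the dyadic points of $[a,b]$.

Take the limits from the right along dyadic points. On each $[s,\infty)$, the monotone sequences which define right and left limits are eventually constant. Near $t=0$ they are squeezed between two continuous paths with close initial values. So they converge uniformly. By Lemma \ref{le:surv}, at a fixed $x$ both limits agree a.s. with the solution of \eqref{eq:Z}.

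For the Markov property, let $W^-$ be the white noise which equals $W$ below the graph of $Z^x$, and an independent copy of $W$ above it. By Lemma \ref{le:exist}, $\G^x\subset\sigma(W^-)$. In \eqref{sys}, $B$ is a function of $Z^x$ and of an auxiliary Brownian motion $\beta$, used after extinction. The noises $W^-,\beta,B'$ are orthogonal, hence independent. Since \eqref{sys} has a strong solution, $Z^{x+y}$ is a function of $(Z^x,\beta,B')$.
\epf

We use this version, and write $\Delta Z^\xi=Z^\xi-Z^{\xi-}\in E$. Thus
\begin{equation}\label{sum}
Z^x_t=Z^{0+}_t+\sum_{0<\xi\le x}\Delta Z^\xi_t,\qquad t>0.
\end{equation}
If $0$ is accessible, it is classical that $\zeta(Z^x)$ and $\sup_tZ^x_t$ tend to $0$ in probability as $x\to0$, hence a.s. by monotonicity. In that case $Z^{0+}=0$, and the sum in \eqref{sum} is finite.

\section{Connection with a diffusion with immigration}\label{sec:imm}
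For $x,y\ge0$ with $x+y>0$, let $\hat Z$ start from $x+y$ and solve \eqref{eq:Z} with the same noise $W$, but with the drift $f+4$. Put $\hat V=\hat Z-Z^x$, and let $\hat\tau$ be the first positive time at which $\hat V$ leaves $(0,\infty)$. Before $\hat\tau$, the pair $(Z^x,\hat V)$ solves \eqref{sys} with $\alpha=4$. We denote its law by $\hat P_{x,y}$, and put
$$A_t=\int_0^t\frac{F(Z^x_s,\hat V_s)}{\hat V_s}\,ds.$$
We also regard $A_t$ as a functional of $(z,u)$. On $\{t<\hat\tau\}$, let $V^{(t)}$ be the path obtained in place of $\hat V$ when the drift of $\hat Z$ is switched back to $f$ at time $t$. Let $\hat P^t_{x,y}$ be the law of $(Z^x,V^{(t)})$, restricted to $\{t<\hat\tau\}$.

The weight $e^{A_t}$ appears in Section 4 of \cite{PW}, where it is derived from the density $L$. We shall see that it survives when $L$ ceases to exist.

\begin{lemma}\label{le:spine}
For $x\ge0$, $y>0$ and Borel $\Phi\ge0$ on $E\times E$,
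$$P_{x,y}[\Phi;u_t>0]=y\,\hat P^t_{x,y}[\Phi\,e^{A_t}/u_t].$$
\end{lemma}
\bpf
Under $P_{x,y}$, up to the exit time $T_n$ of $u$ from $(1/n,n)$, the process $ue^{-A}/y$ is the stochastic exponential of $\int2u^{-1/2}dB'$. Weighting by it adds the drift $4$ to $u$. By uniqueness for \eqref{sys}, we obtain the identity for $\F_t$--measurable $\Phi$ vanishing outside $\{t<T_n\}$. Let $n\to\infty$, and use the Markov property at time $t$.
\epf

\begin{lemma}\label{le:tame}
Let $f$ be tame and $x>0$. Indicate the dependence on $y\in[0,1]$ by a superscript.

(i) For every $y$, $\hat\tau=\infty$ a.s. The integral $A^0_t$ exists a.s. as an improper integral at $0$, and $\sup_y\E\exp(2A^y_t)<\infty$.

(ii) As $y\to0$, $\hat V^y\to\hat V^0$ uniformly and $A^y_t\to A^0_t$, both in probability. For every $\eps>0$, the probability that $\hat V^y=\hat V^0$ on $[\eps,\infty)$ tends to $1$.
\end{lemma}
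\bpf
The process $\hat Z$ does not reach $0$ or $\infty$, and Section \ref{sec:basic} applies to the drift $(f+4)\one_{(0,\infty)}$. This gives the assertions on $\hat V$ in (ii).

Let $y>0$, and write $Z=Z^x$. Before $\hat\tau$ we put
$$D=S(\hat Z)-S(Z),\qquad h=D/\hat V=\int_0^1S'(Z+r\hat V)\,dr,\qquad\rho=e^A/\hat V.$$
It\^o's formula gives $d\rho=-2\rho\hat V^{-1/2}dB'$ and
$$dD=4S'(\hat Z)\,dt+2\sqrt Z\,\big(S'(\hat Z)-S'(Z)\big)dB+2\sqrt{\hat V}S'(\hat Z)\,dB'.$$
In the product $D\rho=he^A$ the drift terms cancel. We get $d(he^A)=he^A\,dR$, where
$$dR=2\sqrt Z\,\frac{S'(\hat Z)-S'(Z)}{D}\,dB+\frac{2}{\sqrt{\hat V}}\,\frac{S'(\hat Z)-h}{h}\,dB'.$$
Both coefficients are bounded by a constant. The first vanishes for $Z\ge K$, and $S'$ is Lipschitz. For the second we use $|S'(\hat Z)-h|\le C(\hat V\wedge1)$. Consequently
\begin{equation}\label{Aform}
A_t-A_s=\log\frac{h_s}{h_t}+R_t-R_s-\frac12\big(\langle R\rangle_t-\langle R\rangle_s\big),\qquad d\langle R\rangle\le C\,dt,\quad c\le h\le C.
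\end{equation}
Thus $A$ is bounded on bounded subintervals of $[0,\hat\tau)$. So is $\rho$, being a positive local martingale. Hence $\hat V=e^A/\rho$ does not reach $0$, and $\hat\tau=\infty$.

Since $\hat V^0$ coalesces with $\hat V^y$ by time $\eps$ with probability close to $1$, also $\hat V^0_t>0$ for all $t>0$. So \eqref{Aform} holds for $y=0$ and $0<s<t$. Letting $s\to0$ defines $A^0$, and (i) follows from \eqref{Aform}.

Finally, \eqref{Aform} shows that $A^y_\eps\to0$ in probability as $\eps\to0$, uniformly in $y\in[0,1]$. On the event of coalescence by time $\eps<t$ we have $A^y_t-A^0_t=A^y_\eps-A^0_\eps$. This completes (ii).
\epf

We return to a general $f$, and let $x>0$ and $y=0$. By localization, $\hat\tau>0$ a.s. and $A$ is defined on $[0,\hat\tau)$. We define a measure $\NN_x$ on $\{(z,u):u_0=0,\ \zeta>0\}$ by
\begin{equation}\label{Ndef}
\NN_x[\Phi;u_t>0]=\hat P^t_{x,0}[\Phi\,e^{A_t}/u_t],\qquad t>0.
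\end{equation}
The definitions for two times $s<t$ are consistent, by the Markov property at time $s$ and Lemma \ref{le:spine}. Under $\NN_x$, given $\F_t$ and $u_t>0$, the law of $\vartheta_tX$ is $P_{X_t}$.

\begin{proposition}\label{pr:limit}
Let $x,t>0$. Let $\Psi(z,u)$ be bounded, Borel, continuous in $u$, and zero when $u_t=0$. Then
$$\lim_{y\to0}y^{-1}P_{x,y}[\Psi]=\NN_x[\Psi].$$
Moreover $\NN_x(u_t>0)$ is locally bounded in $x>0$.
\end{proposition}
\bpf
We may assume $0\le\Psi\le1$. Choose $K$ with $2/K<x<K/2$. Let $\kappa:\R_+\to[0,1]$ be continuous, equal to $1$ on $[1/K,K]$ and to $0$ outside $(1/(2K),2K)$. For $\eps>0$ and $s\le(t/2)\wedge1$ put
$$\chi=\big(1\wedge(u_s/\eps)\big)\min_{r\le s}\kappa(z_r)\kappa(z_r+u_r).$$
We apply Lemma \ref{le:surv} at time $0$, and again at time $s$ with $2K$ in place of $K$. For small $y$ this gives, with $C$ depending on $t$ and $K$,
$$P_{x,y}(u_t>0,\chi<1)\le P_{x,y}(\tau_K\le\zeta\wedge s)+P_{x,y}(\tau_K>s,\ u_s<\eps,\ u_t>0)\le Cy\,(s+\eps/s).$$
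On $\{\chi>0\}$, the paths up to time $s$ are those of a tame drift, and $\chi/u_s\le1/\eps$. By Lemmas \ref{le:spine} and \ref{le:tame}, and uniform integrability,
$$y^{-1}P_{x,y}[\Psi\chi]=\hat P^s_{x,y}[\Psi\chi\,e^{A_s}/u_s]\longrightarrow\NN_x[\Psi\chi].$$
Here we have used that $Z^x$ does not depend on $y$, and that paths which have coalesced by time $s$ have the same continuation. Now let $\eps\to0$ and then $s\to0$. By monotone convergence $\NN_x[\Psi\chi]\to\NN_x[\Psi]$, which proves the first assertion. The second follows from Lemma \ref{le:surv}, on taking $\Psi=1\wedge nu_t$.
\epf

In particular $\NN_x$ is measurable in $x$. By \eqref{Ndef}, its first marginal is absolutely continuous with respect to $\mu_x$. We disintegrate measurably in $x$. Since $x=z_0$, this gives one kernel $Q^z(du)$ such that $\NN_x(dz,du)=\mu_x(dz)Q^z(du)$ for all $x>0$. Explicitly,
\begin{equation}\label{kernel}
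\int_Eu_t\,\Phi(u)\,Q^{Z^x}(du)=\E\Big[\Phi(V^{(t)})\,e^{A_t}\,\one_{\{t<\hat\tau\}}\,\Big|\,Z^x\Big],\qquad t>0.
\end{equation}

\section{The generator of the path--valued Markov process}\label{sec:gen}
Let $N$ be the point process on $(0,\infty)\times E$ whose atoms are the pairs $(\xi,\Delta Z^\xi)$ with $\Delta Z^\xi\ne0$.

\begin{theorem}\label{th:comp}
Under \eqref{H}, the predictable compensator of $N$ is $Q^{Z^\xi}(du)\,d\xi$. Consequently, if $t>0$ and $\E Z^x_t<\infty$ for all $x$, then
\begin{equation}\label{decomp}
Z^x_t=Z^{0+}_t+\int_{(0,x]\times E}u_t\,Q^{Z^\xi}(du)\,d\xi+M^x_t,
\end{equation}
where $x\mapsto M^x_t$ is a c\`adl\`ag martingale. Moreover, for bounded $g\ge0$ with compact support and $\Phi_g(z)=e^{-\langle g,z\rangle}$, the process
$$\Phi_g(Z^x)-\int_0^x\Phi_g(Z^\xi)\int_E\big(e^{-\langle g,u\rangle}-1\big)Q^{Z^\xi}(du)\,d\xi,\qquad x>0,$$
is a martingale.
\end{theorem}
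\bpf
Let $0<a<b$ and $t>0$. Let $H$ be bounded and $\G^a$--measurable, and let $\Psi\in C_b(E)$ vanish when $u_t=0$. By Proposition \ref{pr:version}, almost surely
$$\sum_{a<\xi\le b}\Psi(\Delta Z^\xi)=\lim_{y\to0}\frac1y\int_a^b\Psi(Z^{x+y}-Z^x)\,dx.$$
For $y\le1$, the expression under the limit is bounded by $\sup|\Psi|$ times the number of jumps of $x\mapsto Z^x_t$ in $(a,b+1]$. So the convergence holds in $L^1$.

Write $\E[H|Z^x]=H_x(Z^x)$ for $x\ge a$. The Markov property and Proposition \ref{pr:limit} give
$$\frac1y\E[H\Psi(Z^{x+y}-Z^x)]=\frac1yP_{x,y}[H_x(z)\Psi(u)]\longrightarrow\NN_x[H_x(z)\Psi(u)]=\E\big[H\,Q^{Z^x}[\Psi]\big].$$
By Lemma \ref{le:surv} the convergence is bounded for $x\in[a,b]$. Therefore
$$\E\Big[H\sum_{a<\xi\le b}\Psi(\Delta Z^\xi)\Big]=\E\Big[H\int_a^bQ^{Z^\xi}[\Psi]\,d\xi\Big],$$
which identifies the compensator. By \eqref{sum}, both $Z^x_t-Z^{0+}_t$ and $\Phi_g(Z^x)$ are monotone integrable processes which move by jumps only. Compensating them gives the other assertions.
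\epf

\begin{remark}\label{rk:cont}\rm
Under \eqref{lip} we have $\E Z^x_t\le xe^{\theta t}$, $Z^{0+}=0$ and $A_t\le\theta t$, and $\hat V$ does not explode. If $\hat\tau<\infty$, then $e^A=\rho\hat V$ tends to $0$ at $\hat\tau$, because the positive local martingale $\rho=e^A/\hat V$ converges. By \eqref{kernel}, $t\mapsto\int u_tQ^{Z^\xi}(du)$ is thus continuous, bounded by $e^{\theta t}$, and tends to $1$ as $t\to0$. So \eqref{decomp} is an identity between continuous paths, as in \cite{PW}.
\end{remark}

We now show that nothing is lost in passing from $Z$ to its jump kernel. We fix $a>0$; if $0$ is accessible, we also allow $a=0$.

\begin{definition}\rm
A {\em solution of the martingale problem} is a nondecreasing c\`adl\`ag $E$--valued process $(Y^x)_{x\ge a}$, adapted to a filtration $(\HH^x)$, with the following properties. We have $Y^x_0=x$, and $Y^a$ has the law $\mu_a$. For every $s>0$, $x\mapsto\vartheta_sY^x$ is a step function on bounded intervals. The point process of jumps of $Y$ has the compensator $Q^{Y^\xi}(du)\,d\xi$.
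\end{definition}

Formula \eqref{kernel} specifies $Q^z$ up to a set of paths $z$ which is $\mu_x$--null for every $x>0$. Whatever the version, $(Z^x)_{x\ge a}$ is a solution.

\begin{theorem}\label{th:uniq}
Under \eqref{H}, there is a version of the kernel $Q^z$ for which every solution of the martingale problem has the law of $(Z^x)_{x\ge a}$.
\end{theorem}
\bpf
The idea is that $\vartheta_sY^x$ behaves like $Z$ evaluated at the random mass $Y^x_s$, which tends to $x$ as $s\to0$.

Let $\Phi$ range over the finite products of the functions $z\mapsto1-e^{-z_t}$, $t\in\mathbb Q_+$, repetitions being allowed. This is a countable class of increasing continuous functions, and it determines laws on $E$. For such a $\Phi$ and a rational $c>0$, choose a Borel function $\psi$ with
$$\psi(Z^x)=\E[\Phi(Z^{x\vee c})\,|\,\G^x]\quad\text{a.s., for each }x\ge0.$$
We can take $\Phi\le\psi\le1$ everywhere, and $\psi=\Phi$ on $\{z_0\ge c\}$. The process $\psi(Z^x)$ is a submartingale, and a martingale on $[0,c]$.

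Under $\NN_x$, given $\F_s$ and $u_s>0$, the pair $(\vartheta_sz,\vartheta_s(z+u))$ is distributed as $(Z^m,Z^{m'})$ with $m=z_s$ and $m'=z_s+u_s$. Put $\delta(z,u)=\psi(\vartheta_s(z+u))-\psi(\vartheta_sz)$. It follows that for every $x>0$ and $\mu_x$--a.e. $z$,
\begin{equation}\label{good}
Q^z(u_s>0)<\infty,\qquad\int\delta(z,u)\,Q^z(du)\ge0,\qquad\int\delta(z,u)\one_{\{z_s+u_s\le c\}}Q^z(du)=0.
\end{equation}
We set $Q^z=0$ whenever \eqref{good} fails for some $\Phi$ and some rational $c,s>0$. This is our version.

Let $Y$ be a solution. We localize by the number of jumps of $x\mapsto Y^x_s$. By \eqref{good}, $\psi(\vartheta_sY^x)$ is then a submartingale, and
$$\psi(\vartheta_sY^a)+\sum_{a<\xi\le x}\delta(Y^{\xi-},\Delta Y^\xi)\one_{\{Y^\xi_s\le c\}}$$
is a martingale. The localization can be removed, because the sum telescopes, so that both processes take values in $[0,1]$. They coincide as long as $Y^x_s\le c$. Since $\Phi\le\psi\le\Phi+\one_{\{z_0<c\}}$, we obtain for $b>a$
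\begin{align}
\E[\Phi(\vartheta_sY^b)|\HH^a]&\le\psi(\vartheta_sY^a)+\P(Y^b_s>c\,|\,\HH^a),\label{up}\\
\E[\Phi(\vartheta_sY^b)|\HH^a]&\ge\psi(\vartheta_sY^a)-\P(Y^b_s<c\,|\,\HH^a).\label{low}
\end{align}

Write $\pi_b(Z^a)=\E[\Phi(Z^b)|Z^a]$. For $b<c<b'$, apply \eqref{up} to $Y$ at $b$, and \eqref{low} to $Z$ at $b'$. As $s\to0$, both error terms tend to $0$ in $L^1$. Since $Y^a$ and $Z^a$ have the same law, we get $\E[\Phi(Y^b)|\HH^a]\le\pi_{b'}(Y^a)$. Exchanging the roles of $Y$ and $Z$ gives the reverse inequality for $a<b'<b$. Letting $b'\to b$, we conclude that
$$\E[\Phi(Y^b)|\HH^a]=\pi_b(Y^a).$$
In particular $Y^b$ has the law $\mu_b$, so the argument can be restarted from $b$. Hence $Y$ is a Markov process with the same transitions as $Z$.
\epf

\section{Connection with the critical Feller diffusion}\label{sec:crit}
We recall from \cite{PY} (see also Section 4 of \cite{PW}) that under the probability measure $u_tQ(du)$, the path $u$ is a BESQ$^4$ from $0$ up to time $t$, and a BESQ$^0$ afterwards. We introduce reference measures under which $z$ and $u$ are independent. Under $P^0_{x,y}$, $z$ has the law $\mu_x$ and $u$ is a BESQ$^0$ from $y$. Under $\hat P^0_x$, $z$ has the law $\mu_x$ and $u$ is a BESQ$^4$ from $0$. Finally $\NN^0_x=\mu_x\otimes Q$. We put
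$$I_{s,t}=\int_s^t\frac{F(z_r,u_r)^2}{u_r}\,dr,\qquad J_{s,t}=\int_s^t\frac{F(z_r,u_r)}{u_r}\,du_r,\qquad I=I_{0,\zeta}.$$
Let $L_t=\exp(J_{0,t}/4-I_{0,t}/8)$ and $L=L_\zeta$, as in \eqref{PWf}. When $u_0=0$, $J_{0,t}$ means $\lim_{\eps\to0}J_{\eps,t}$.

As usual in such questions (see \cite{JS}, Chapter IV), absolute continuity will be decided by the finiteness of $I$. This integral can diverge only at $0$ or at $\zeta$, and our task is to find out when it does. We write $I_{0+}<\infty$ if $I_{0,t}<\infty$ for some $t>0$. We begin with the birth of the excursion.

\begin{lemma}\label{le:key}
Let $z$ start from $x>0$ and solve $dz=g(z)dt+2\sqrt z\,dB$, with any locally bounded $g$. Let $u$ be an independent BESQ$^4$ from $0$. Then $I_{0+}<\infty$ a.s. if $x\in\RR$, and $I_{0+}=\infty$ a.s. otherwise.
\end{lemma}
\bpf
By Girsanov's theorem we may assume that $z=(\sqrt x+\beta^0)^2$ and $u=|\beta'|^2$, where $\beta=(\beta^0,\beta')$ is a Brownian motion in $\R\times\R^4$ started at the origin. For $p=(p^0,p')\in\R\times\R^4$ put
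$$\phi(p)=\frac{F\big((\sqrt x+p^0)^2,|p'|^2\big)^2}{|p'|^2}\,\one_{\{|p|<\sqrt x/2\}},\qquad\Sigma=\int_0^\infty\phi(\beta_s)\,ds.$$
Since $\beta$ is transient and $\beta'$ does not return to $0$, the events $\{I_{0+}<\infty\}$ and $\{\Sigma<\infty\}$ agree a.s. They have probability $0$ or $1$, by Blumenthal's law.

Let $G(p)=c|p|^{-3}$ be the Green function, so that $\E\Sigma=\int\phi G$. We substitute $b=(\sqrt x+p^0)^2$ and $h=|p'|^2$. Then $dp'=\pi^2h\,dh$, and $|p|^2$ is comparable to $h+(b-x)^2$. Hence $\E\Sigma<\infty$ if and only if $x\in\RR$.

It remains to show that $\E\Sigma=\infty$ implies $\P(\Sigma=\infty)>0$. Let $\Sigma_n$ be the integral corresponding to $\phi_n=\phi\wedge n$, and let $m_n=\E\Sigma_n<\infty$. We have
$$\E\Sigma_n^2=2\iint G(p)\phi_n(p)\,G(q-p)\,\phi_n(q)\,dp\,dq.$$
Where $|q-p|\ge|q|/2$ we have $G(q-p)\le8G(q)$, so this region contributes at most $16m_n^2$. Elsewhere $G(p)\le8G(q)$. With $k=\phi_n\sqrt G$, the remaining contribution is therefore at most a constant times
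$$\iint k(p)G(q-p)k(q)\,dp\,dq\le\int k(p)^2|p'|^3\Big(\int\frac{G(q-p)}{|q'|^3}\,dq\Big)dp.$$
Here we used $2k(p)k(q)\le k(p)^2|p'|^3|q'|^{-3}+k(q)^2|q'|^3|p'|^{-3}$. Integrating out $q^0$ and scaling, we see that the inner integral equals
$$c\int_{\R^4}|q'-p'|^{-2}|q'|^{-3}dq'=C|p'|^{-1}.$$
As $f$ is locally bounded, $|p'|^2\phi_n\le C$, and so $\int k^2|p'|^2\le Cm_n$. Altogether $\E\Sigma_n^2\le C(m_n^2+m_n)$. If $m_n\to\infty$, the Paley--Zygmund inequality gives $\P(\Sigma\ge m_n/2)\ge c$ for large $n$, whence $\P(\Sigma=\infty)\ge c$.
\epf

\begin{proposition}\label{pr:girs}
Let $x>0$.

(i) If $x\in\RR$, then $I_{0+}<\infty$ a.s. under $\hat P_{x,0}$. Moreover, on $\{\zeta<\infty,I<\infty\}$ we have $\NN_x=L\,\NN^0_x$, with $0<L<\infty$.

(ii) On $\{\zeta<\infty,I=\infty\}$, the measures $\NN_x$ and $\NN^0_x$ are mutually singular.
\end{proposition}
\bpf
(i) Let $T_n=\inf\{t:I_{0,t\wedge\zeta}\ge n\}$. Suppose first that $f$ is tame. Under $\hat P^0_x$ write $du=4\,dt+2\sqrt u\,dB'$. By Lemma \ref{le:key}, $I_{0,t}<\infty$ for all $t$, so the stochastic exponential $\mathcal E$ of $\int F(z,u)(2\sqrt u)^{-1}dB'$ is well defined. Under $\mathcal E_{t\wedge T_n}\hat P^0_x$, the pair $(z,u)$ solves \eqref{sys} with $\alpha=4$ up to time $t\wedge T_n$. By uniqueness, this measure agrees with $\hat P_{x,0}$ on $\F_{t\wedge T_n}$.

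Hence $I_{0+}<\infty$ under $\hat P_{x,0}$, and $T_n\to\infty$ under both laws. They are therefore equivalent on $\F_t$, with density $\mathcal E_t$. In particular $A_t$ also exists under $\hat P^0_x$, and $L_t=e^{A_t}\mathcal E_t$. By \eqref{Ndef} and the description of $Q$, we get $\NN_x=L_t\NN^0_x$ on $\F_t\cap\{t<\zeta\}$. For general $f$, localization gives $I_{0+}<\infty$, and this identity on $\F_t\cap\{t<\zeta\wedge\tau_K\}$.

For $y>0$ and any $x'\ge0$, Girsanov's theorem and uniqueness show in the same way that
\begin{equation}\label{inner}
P_{x',y}=L_{T_n\wedge\zeta}\,P^0_{x',y}\quad\text{on }\F_{T_n}.
\end{equation}
So $P_{x',y}=L\,P^0_{x',y}$ on $\{\zeta<\infty,I<\infty\}$. We combine the two identities by the Markov property at time $t$, and let $t\to0$.

(ii) It suffices to work on $\{u_r>0\}$ for a fixed $r>0$. There we may replace $\NN_x$ by the equivalent measure $\hat P^r_{x,0}$, and $\NN^0_x$ by $\mu_x(dz)\,u_rQ(du)$. Let $\sigma_n$ be the first time after $r$ at which $u\le1/n$, and put
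$$I_n=I_{1/n,\sigma_n},\qquad J_n=J_{1/n,\sigma_n}-4\int_{1/n}^r\frac{F(z_s,u_s)}{u_s}\,ds.$$
We choose a version of $J_n$ which is common to both measures. Under the reference measure, $J_n$ is the terminal value of a continuous local martingale with bracket $4I_n$. Under $\hat P^r_{x,0}$, the same is true of $J_n-I_n$. On $\{\zeta<\infty,I=\infty\}$ we have $I_n\to\infty$. By time change and the law of large numbers for Brownian motion, $J_n/I_n$ tends in measure on this event to $0$ in the first case and to $1$ in the second. Passing to a subsequence gives the singularity.
\epf

We turn to the death of the excursion. By reversing time we shall see it as a birth, for the drift $4-f$. For a tame $f$, let $\tilde P_{a,h}$ be the law of $(\tilde Z,\tilde Z'-\tilde Z)$, where $\tilde Z$ and $\tilde Z'$ start from $a>0$ and $a+h$, and solve \eqref{eq:Z} with the drifts $4-f$ and $8-f$. Neither process reaches $0$ or $\infty$. Up to $\hat\tau$, $\tilde P_{a,h}$ is the law $\hat P_{a,h}$ associated with $(4-f)\one_{(0,\infty)}$. By Proposition \ref{pr:version} it is weakly continuous at $h=0$.

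\begin{lemma}\label{le:rev}
Let $f$ be tame and $\delta>0$, and put $\mathbf P=\iint e^{-x-y}P_{x,y}\,dx\,dy$. On the event $\{\delta<\zeta<\infty,\ z_\zeta>0\}$, the law of $(X_{\zeta-s})_{s\le\delta}$ under $\mathbf P$ is absolutely continuous with respect to the law of $(X_s)_{s\le\delta}$ under $\int_0^\infty\tilde P_{a,0}\,da$.
\end{lemma}
\bpf
(a) Let $\mathcal O=(0,\infty)^2$ and $\check X^t=(X_{t-s})_{s\le\delta}$. We claim that for $\delta\le t\le T$ and bounded Borel $k,\Phi\ge0$,
\begin{equation}\label{dual}
\int_{\mathcal O}P_w\big[k(X_t)\Phi(\check X^t);X_t\in\mathcal O\big]dw\le C\int_{\mathcal O}k(w)\,\tilde P_w[\Phi^2]^{1/2}dw.
\end{equation}
Here $C$ depends only on $T$, $\sup|f|$ and an interval $[1/K,K]$ containing the support of $f$.

Let $f$ first be smooth. Let $\tau$ be the exit time from a smooth bounded domain $\mathcal O'$ whose closure lies in $\mathcal O$. The generator of $X$ and its formal adjoint are
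\begin{align*}
\mathcal L&=2a\partial_a^2+2h\partial_h^2+f(a)\partial_a+F(a,h)\partial_h,\\
\mathcal L^*&=2a\partial_a^2+2h\partial_h^2+(4-f(a))\partial_a+(4-F(a,h))\partial_h-f'(a)-f'(a+h).
\end{align*}
They are uniformly elliptic in $\mathcal O'$, and their Dirichlet semigroups are adjoint. Apart from its potential, $\mathcal L^*$ is the generator of $\tilde P$. The Feynman--Kac formula, applied to the finite dimensional distributions, gives
\begin{equation}\label{FK}
\int_{\mathcal O'}P_w\big[k(X_t)\Phi(\check X^t);t<\tau\big]dw=\int_{\mathcal O'}k(w)\,\tilde P_w[\Phi\Lambda_t;t<\tau]\,dw,
\end{equation}
where $\Lambda_t=\exp\big(-\int_0^t[f'(z_s)+f'(z_s+u_s)]ds\big)$.

To bound $\Lambda_t$, define $\gamma$ by
$$\gamma(0)=0,\qquad\gamma'(a)=\frac{f(a)}{2a}-\int_a^\infty\frac{f(r)}{2r^2}\,dr.$$
Then $2a\gamma''=f'$, and $\gamma'$ vanishes on $(K,\infty)$ and is bounded in terms of $K$ and $\sup|f|$. Under $\tilde P_w$, each of $Y=z$ and $Y=z+u$ solves $dY=g(Y)dt+2\sqrt Yd\beta$ with $|g|\le8+\sup|f|$. So
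$$\int_0^tf'(Y_s)\,ds=\gamma(Y_t)-\gamma(Y_0)-\int_0^t\gamma'(Y_s)g(Y_s)\,ds-2\int_0^t\gamma'(Y_s)\sqrt{Y_s}\,d\beta_s.$$
All integrands on the right are bounded, whence $\tilde P_w[\Lambda_t^2]\le C$. By the Cauchy--Schwarz inequality, the right side of \eqref{FK} is at most $C\int_{\mathcal O'}k(w)\tilde P_w[\Phi^2;t<\tau]^{1/2}dw$.

For a general tame $f$, take smooth $f_n\to f$ a.e., uniformly bounded and supported in a fixed compact subset of $(0,\infty)$. Before $\tau$, the processes $z$ and $z+u$ spend no time in Lebesgue null sets. So by Girsanov's theorem, the laws $P_w$ and $\tilde P_w$ for $f_n$, stopped at $t\wedge\tau$, converge in total variation to those for $f$. Our bound for the left side of \eqref{FK} thus persists. Letting $\mathcal O'\uparrow\mathcal O$ proves \eqref{dual}.

(b) Let $\Phi\ge0$ be bounded and continuous. Let $\chi\in C_c(\delta,\infty)$ and $\kappa\in C_c(0,\infty)$ be nonnegative. The process $H_t=\chi(t)\kappa(z_t)\Phi(\check X^t)$ is adapted, bounded and uniformly continuous; we put $H_\infty=0$.

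Let $\sigma_\eps$ be the hitting time of $\eps$ by $u$. The drift of $u$ is bounded, and $d\langle u\rangle\le8\eps\,dt$ while $u\le2\eps$. By Doob's inequality there is therefore $c>0$ such that, given $\F_{\sigma_\eps}$, the path $u$ stays in $(0,2\eps)$ during $[\sigma_\eps,\sigma_\eps+c\eps]$ with probability at least $1/2$. Hence
$$\mathbf P[H_{\sigma_\eps}]\le\frac{2}{c\eps}\int\mathbf P[H_t;0<u_t<2\eps]\,dt+o(1)\le\frac C\eps\int_0^{2\eps}\!\!\int\kappa(a)\,\tilde P_{a,h}[\Phi^2]^{1/2}da\,dh+o(1),$$
by \eqref{dual}. On $\{\zeta<\infty\}$ we have $\sigma_\eps\to\zeta$ as $\eps\to0$. By Fatou's lemma, the weak continuity of $\tilde P_{a,h}$ and the Cauchy--Schwarz inequality,
$$\mathbf P\big[\chi(\zeta)\kappa(z_\zeta)\Phi(\check X^\zeta);\zeta<\infty\big]\le C\Big(\int\kappa(a)\,\tilde P_{a,0}[\Phi^2]\,da\Big)^{1/2}.$$
Both sides involve finite measures, so the inequality extends to indicator functions $\Phi$. The lemma follows.
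\epf

\begin{proposition}\label{pr:end}
Let $x\ge0$ and $y>0$. On the event $\{\zeta<\infty\}$ the following hold.

(i) Under $P_{x,y}$ and under $P^0_{x,y}$, the law of $z_\zeta$ is absolutely continuous on $(0,\infty)$.

(ii) $P^0_{x,y}$--a.s., $I<\infty$ if and only if $z_\zeta\in\RR$.

(iii) $P_{x,y}$--a.s., $I<\infty$ if $z_\zeta\in\RR$.

\noindent Moreover, $0$ is accessible if it is regular.
\end{proposition}
\bpf
(a) We start with the event $\{z_\zeta>0\}$. On it, $z$ and $z+u$ stay in a compact subset of $(0,\infty)$ up to time $\zeta$. So we may assume that $f$ is tame.

The drift $(4-f)\one_{(0,\infty)}$ has the same regular points in $(0,\infty)$ as $f$, and defines the same integrand in $I$ as long as $z>0$. By Proposition \ref{pr:girs}(i), $I_{0+}<\infty$ a.s. under $\tilde P_{a,0}$ for every $a\in\RR\setminus\{0\}$. So Lemma \ref{le:rev} gives (i) and (iii) under $P_{x,y}$, for Lebesgue almost every $(x,y)$.

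On each $\F_t$, the law $P^0_{x,y}$ is equivalent to that of two independent BESQ$^0$. We apply Lemma \ref{le:rev} with the drift $0$, for which $\tilde P_{a,0}$ is the law of two independent BESQ$^4$. Together with Lemma \ref{le:key}, this gives (i) and (ii) under $P^0_{x,y}$, for almost every $(x,y)$.

For any starting point and $r>0$, the law of $X_r$ is absolutely continuous on $(0,\infty)^2$ under $P^0_{x,y}$, and by \eqref{inner} also under $P_{x,y}$. The Markov property at rational times $r<\zeta$ therefore extends the assertions to all $(x,y)$.

(b) For the event $\{z_\zeta=0\}$ we use a known test, see Section 2 of \cite{MU}. Let $Y$ solve $dY=g(Y)dt+2\sqrt YdB$, with $g$ locally bounded and a scale function $S_g$ that is finite at $0+$. Let $\phi\ge0$ be locally bounded on $(0,\infty)$. On the event that $Y$ tends to $0$, the integral $\int_0^{\zeta(Y)}\phi(Y_s)ds$ is a.s. finite if
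$$\int_0^1\frac{S_g(a)-S_g(0+)}{aS_g'(a)}\,\phi(a)\,da<\infty,$$
and a.s. infinite otherwise.

Under $P^0_{x,y}$, the paths $z$ and $u$ a.s. do not die simultaneously. After the death of $z$ we have $F(z,u)=f(u)$. So the test with $g=0$ and $\phi(a)=f(a)^2/a$ proves (ii).

Now assume \eqref{reg0}. For $b<a\le1$, the Cauchy--Schwarz inequality gives $S'(b)/S'(a)\le\exp\big(C\sqrt{\log(a/b)}\big)$. Hence $S(a)-S(0+)\le CaS'(a)$. The test with $g=f$ and $\phi=1$ shows that $0$ is accessible. With $\phi(a)=f(a)^2/a$ it shows that, $P_{x,y}$--a.s. on $\{\zeta<\infty,z_\zeta=0\}$,
$$\int_0^{\zeta(z)}\frac{f(z_s)^2}{z_s}\,ds+\int_0^\zeta\frac{f(z_s+u_s)^2}{z_s+u_s}\,ds<\infty.$$
This implies $I<\infty$, provided that $z/u$ is bounded on $[0,\zeta)$.

Suppose that $z_\zeta=0$ and $z/u$ is unbounded. Then for every $\eta\in(0,1)$, the time $\sigma=\inf\{t:z_t\le1,\ 0<u_t\le\eta z_t\}$ is smaller than $\zeta$. Put $\lambda=z_\sigma$. Given $\F_\sigma$, the process $(X_{\sigma+\lambda t}/\lambda)_{t\ge0}$ solves \eqref{sys} with $\alpha=0$ and the drift $f(\lambda\,\cdot)$, from a point $(1,y')$ with $y'\le\eta$. By Lemma \ref{le:surv} with $K=4$ and $s=1$, the conditional probability that $z_\zeta=0$ is at most $C\eta$, where $C$ depends only on $\sup_{[0,4]}|f|$. As $\eta$ is arbitrary, the event in question is null. This proves (iii).
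\epf

We can now describe $Q^z$ in terms of $Q$.

\begin{theorem}\label{th:leb}
Assume \eqref{H}, and put
$$\Gamma_z=\{u:\zeta(u)<\infty,\ z_0\in\RR,\ z_{\zeta(u)}\in\RR\}.$$
For every $x>0$ and $\mu_x$--a.e. $z$, we have
$$Q^z(du)=L(z,u)\,Q(du)\quad\text{on }\Gamma_z,$$
with $0<L(z,u)<\infty$, while $Q^z$ and $Q$ are mutually singular on the complement of $\Gamma_z$.
\end{theorem}
\bpf
Let $\Gamma=\{(z,u):u\in\Gamma_z\}$ and $\Gamma'=\{\zeta<\infty,I<\infty\}$. We combine Lemma \ref{le:key} and Propositions \ref{pr:girs}(i) and \ref{pr:end}, using the Markov property at small times. This shows that $\Gamma=\Gamma'$ up to an $\NN^0_x$--null set, and that $\Gamma\subset\Gamma'$ up to an $\NN_x$--null set. So $\NN_x=L\,\NN^0_x$ on $\Gamma$, by Proposition \ref{pr:girs}(i).

Up to an $\NN^0_x$--null set, the complement of $\Gamma$ is $\{\zeta<\infty,I=\infty\}$. There the two measures are singular, by Proposition \ref{pr:girs}(ii). It remains to disintegrate with respect to $z$.
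\epf

This yields the range of validity of \eqref{PWf}.

\begin{theorem}\label{th:iff}
Assume \eqref{H}, and suppose that $0$ is accessible. The following are equivalent.

(i) The compensator of $N$ is a.s. absolutely continuous with respect to $d\xi\,Q(du)$.

(ii) The compensator of $N$ is $L(Z^\xi,u)\,Q(du)\,d\xi$.

(iii) Conditions \eqref{ext} and \eqref{reg0} hold, and \eqref{reg} holds for Lebesgue almost every $x>0$.
\end{theorem}
\bpf
Assume (iii). By \eqref{ext} and accessibility, every solution of \eqref{eq:Z} dies out. Hence $\zeta<\infty$ a.e. under $\NN_x$ and $\NN^0_x$. By Proposition \ref{pr:end}(i), $z_\zeta\in\RR$ a.e. under both measures. So for almost every $x$ both are carried by $\Gamma$, and (ii) follows from Theorems \ref{th:comp} and \ref{th:leb}. Clearly (ii) implies (i).

Assume (i). By Theorems \ref{th:comp} and \ref{th:leb}, $\NN_x(\Gamma^c)=0$ for almost every $x$. Since $\NN_x\ne0$, almost every $x$ is regular. Moreover, a.s. every jump satisfies $\Delta Z^\xi\in\Gamma_{Z^{\xi-}}$.

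In particular all jumps have a finite lifetime. As $0$ is accessible, $\vartheta_1Z^1$ is the sum of finitely many shifted jumps. So $Z^1$ dies out a.s., which forces \eqref{ext}.

Finally, pick $t\in(0,\zeta(Z^1))$ and let $\xi=\inf\{x:Z^x_t>0\}$, which is positive. Then $Z^{\xi-}_t=0<\Delta Z^\xi_t$. So the jump at $\xi$ dies while $Z^{\xi-}$ is at $0$. Hence $0\in\RR$.
\epf

If $0$ is not accessible, Theorems \ref{th:comp}, \ref{th:uniq} and \ref{th:leb} still apply. They show that \eqref{PWf} is the compensator exactly when almost every $x>0$ is regular and a.s. all jumps have a finite lifetime. In that case we do not have an integral test for the last property.

\begin{corollary}\label{cor:suff}
Assume \eqref{H}, \eqref{ext} and \eqref{reg0}. Then the compensator of $N$ is given by \eqref{PWf}, provided that for all $K>1$
\begin{equation}\label{suff}
\int_0^1\frac{dh}{h}\int_{1/K}^K\big(f(b+h)-f(b)\big)^2db<\infty.
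\end{equation}
This holds if $f$ has locally bounded variation in $(0,\infty)$, or if locally it has a modulus of continuity $\omega$ with $\int_0^1\omega(h)^2h^{-1}dh<\infty$.

If $f$ satisfies \eqref{H}, \eqref{lip} and \eqref{ext}, then \eqref{PWf} is the compensator if and only if \eqref{reg0} holds.
\end{corollary}
\bpf
By Proposition \ref{pr:end}, $0$ is accessible under \eqref{reg0}. Since $\int_\R(h+(b-x)^2)^{-3/2}dx=2/h$, Fubini's theorem shows that \eqref{suff} implies \eqref{reg} for almost every $x$. Now apply Theorem \ref{th:iff}. If $f$ has locally bounded variation, the inner integral in \eqref{suff} is $O(h)$. Under \eqref{lip}, $0$ is accessible and $a\mapsto f(a)-\theta a$ is nonincreasing, so that $f$ has locally bounded variation.
\epf

Together with Theorem \ref{th:comp} and Remark \ref{rk:cont}, this contains the main result of \cite{PW}, because \eqref{hol} implies \eqref{reg0}. The continuous decreasing drift $f(a)=-(\log(e+1/a))^{-1/2}$ satisfies \eqref{lip} and \eqref{ext} but not \eqref{reg0}, so \eqref{PWf} fails for it. Our last result shows that the failure can be complete.

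\begin{corollary}\label{cor:ex}
Let $\lambda_k=\exp(100^k)$ and $f(a)=\sum_{k\ge1}10^{-k}\sin(\lambda_ka)$. Then $f$ satisfies \eqref{H} and \eqref{ext}, and $|F(a,h)|\le C(\log1/h)^{-1/2}$ for $h\le1/2$. For every $x>0$ and $\mu_x$--a.e. $z$, the measures $Q^z$ and $Q$ are mutually singular.
\end{corollary}
\bpf
Since $|f|\le1/9$, conditions \eqref{H} and \eqref{ext} hold. Let $\lambda_k^{-1}\le h<\lambda_{k-1}^{-1}$ with $k\ge3$. The terms of index at least $k-1$ contribute at most $C10^{-k}$ to $|F(a,h)|$, and the others at most $h\lambda_{k-2}\le C10^{-k}$. Since $10^{-k}\le(\log1/h)^{-1/2}$, we get the modulus of continuity.

Now fix $x>0$. Consider the set of $(b,h)$ such that
$$\lambda_k^{-1}\le h\le\lambda_k^{-1/2},\quad|b-x|\le\sqrt h,\quad|\sin(\lambda_kh/2)|\ge\tfrac12,\quad|\cos(\lambda_k(b+h/2))|\ge\tfrac12.$$
On this set, the $k$th term of $F(b,h)$ is at least $\frac12 10^{-k}$ in absolute value. The later terms sum to at most $\frac29 10^{-k}$, and the earlier ones to at most $\lambda_k^{-1/2}\lambda_{k-1}=\lambda_k^{-0.49}$. So $|F(b,h)|\ge\frac14 10^{-k}$ for large $k$.

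For large $k$, each nonempty section of the set at a fixed $h$ has length at least $c\sqrt h$. The corresponding values of $h$ have $dh/h$--measure at least $c\log\lambda_k=c\,100^k$. Thus the set contributes at least a fixed positive amount to the integral in \eqref{reg}. These sets are disjoint for different $k$, so $x\notin\RR$. We conclude by Theorem \ref{th:leb}.
\epf

\end{document}
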